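\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Edge Counting and Degree Moment Estimation\\ for Every Exponent and Every Failure Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a graph can be examined only by drawing random edges and asking for the degrees of their endpoints.
We want its degree moment $M_s=\sum_v d_v^s$ within relative error $\eps$; the case $s=1$ is edge counting.
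[Fan and Shin, 2026] found the optimal query complexity in terms of the matching number $\nu$ for positive integers $s$ and constant failure probability.
They asked how it depends on the failure probability $\delta$, and what governs it on individual inputs.
For all sufficiently small $\eps$, we prove the following.
\begin{itemize}
\item We determine the query complexity in terms of $\nu$, $\eps$ and $\delta$, up to constant factors, for \emph{every real} $s$. For edge counting it is
$\Theta(L/\eps+\min\{\nu\sqrt L/\eps,\ L/\eps^2+\sqrt{\nu L}/\eps\})$, where $L=\ln(1/\delta)$.
\item In the weighted sampling model, for every real $s\ge1$ and every $\delta$, we give an algorithm that is \emph{instance optimal}. On each input it is within a constant factor of every correct algorithm, and its cost is given by an explicit formula. This closes the gaps in the almost instance optimal bounds of [Bhattacharya, Mondal and Pradhan, 2026].
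\item On graphs, the same algorithm is instance optimal for fixed $\eps$ and $\delta$, but every algorithm loses a factor polynomial in $1/\eps$ on some graph.
\end{itemize}
None of the algorithms behind these upper bounds needs advice about its input.
\end{abstract}

\section{Introduction}
The number of edges and the moments of the degree sequence are among the first statistics one wants from a graph that is too large to read.
Let $G=(V,E)$ be a finite simple graph with $n$ vertices, $m>0$ edges, degrees $d_v$, and matching number $\nu$.
For real $s$, put $M_s:=\sum_{v:\,d_v>0}d_v^s$.
Thus $M_1=2m$, and $M_0$ counts the nonisolated vertices.

When $G$ is seen through random edges, estimating $M_s$ is closely related to estimating moments from weighted samples.
Beretta and T\v{e}tek~\cite{BT} and Bhattacharya and Pradhan~\cite{BP} gave bounds for that problem in terms of $n$.
Fan and Shin~\cite{FS} then showed that on graphs the relevant parameter is $\nu$.
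Their upper and lower bounds match for $s=1$ and for integers $s\ge2$, at failure probability $1/3$.

They left two problems open.
The first is the dependence on the failure probability $\delta$, where taking a median of independent runs costs a factor $\log(1/\delta)$.
The second is to find a parameter that describes individual inputs.
For weighted sampling, Bhattacharya, Mondal and Pradhan~\cite{BMP} approach the second problem through norms of the sampling distribution.
Their instance lower bound concerns only $s=1$ and inputs with a constant number of distinct weights, and it is at least a factor $1/\eps$ below their upper bound.

We solve the first problem for all real $s$.
We solve the second for weighted sampling, and we prove that the corresponding statement for graphs is false.

\subsection{Problem Definition and Query Model}
We use the \emph{endpoint access} model of~\cite{FS}.
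A query either returns an independent uniformly random edge or returns the degree of an endpoint already seen.
Vertex identifiers can only be compared for equality.

In \emph{weighted sampling}, the input is a finite set $V$ with weights $w_v>0$.
Write $w(S):=\sum_{v\in S}w_v$ and $W:=w(V)$.
A sample is an element $v$, drawn with probability $p_v:=w_v/W$, together with its weight.
The target is $M_s:=\sum_v w_v^s$, and we write $p_S:=w(S)/W$.
A random endpoint of a random edge is a weighted sample for $w_v=d_v$, so weighted sampling algorithms run on graphs at twice the cost.

A \emph{$(1\pm\eps)$-estimate} of $x$ is a number in $[(1-\eps)x,(1+\eps)x]$.
An \emph{$(\eps,\delta)$-estimator} returns such an estimate of $M_s$ with probability at least $1-\delta$ on every input.
Its \emph{cost} on an input is its expected number of queries or samples.
It is \emph{advice-free} if it is told only $s,\eps,\delta$.
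Throughout,
\[
0<\eps\le\tfrac14,\qquad 0<\delta\le\tfrac13,\qquad L:=\ln(1/\delta),\qquad \lambda:=L/\eps^2,\qquad \bar s:=\max\{s,2\},
\]
and implicit constants depend only on $s$.

\subsection{Our Results}
\subparagraph*{Graphs of bounded matching number.}
Define
\[
Q_s(k,\eps,\delta):=
\begin{cases}
k^{1-s}\lambda+\sqrt{k\lambda} & \text{if } s<1,\\[2pt]
L/\eps+\min\{k\sqrt\lambda,\ \lambda+\sqrt{k\lambda}\} & \text{if } s=1,\\[2pt]
Lk^{1-1/s}\eps^{-1/s}+k(\lambda/k)^{1/\bar s} & \text{if } s>1,\ k\ge\lambda,\\[2pt]
Lk^{1-1/s}\eps^{-1/s}+k(\lambda/k)^{1/(2s-1)} & \text{if } s>1,\ k<\lambda.
\end{cases}
\]

\begin{theorem}\label{thm:upper}
For every real $s$, there is an advice-free $(\eps,\delta)$-estimator of $M_s$ under endpoint access whose cost is $O(Q_s(\nu,\eps,\delta))$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every real $s$ there is $\eps_0(s)>0$ such that the following holds for all integers $k\ge2$, all $\eps\le\eps_0(s)$ and all $\delta\le1/3$.
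Every algorithm that is an $(\eps,\delta)$-estimator of $M_s$ on the graphs with $\nu\le k$ has cost $\Omega(Q_s(k,\eps,\delta))$ on one of them, even if it is given $k$ and $n$.
\end{theorem}

For constant $\delta$ and positive integers $s$, these are the rates of~\cite{FS}.
For small $\delta$ they improve on median amplification, as Table~\ref{tab} shows.
For example, when $\nu\ge\lambda$, edge counting costs $\Theta(\sqrt{\nu L}/\eps)$ rather than $O(L\sqrt\nu/\eps)$.

\begin{table}[t]
\caption{Cost under endpoint access. The bounds of~\cite{FS} include median amplification. Tightness refers to the worst case for a given value of the parameter and small $\eps$.}
\label{tab}
\medskip
\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\linewidth}{!}{%
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Result} & \textbf{Exponent} & \textbf{Cost} & \textbf{Shown tight}\\
\midrule
Fan and Shin~\cite{FS} & $s=1$ & $O(L\min\{\nu/\eps,\ 1/\eps^2+\sqrt\nu/\eps\})$ & constant $\delta$\\
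\textbf{This work} & $s=1$ & $O(L/\eps+\min\{\nu\sqrt L/\eps,\ L/\eps^2+\sqrt{\nu L}/\eps\})$ & all $\delta$\\
\midrule
Fan and Shin~\cite{FS} & integer $s\ge2$ & $O(L\nu\min\{(\nu\eps^2)^{-1/s},\ (\nu\eps^2)^{-1/(2s-1)}\})$ & constant $\delta$\\
\textbf{This work} & real $s\ge2$ & $O(L\nu^{1-1/s}\eps^{-1/s}+\nu\min\{(\lambda/\nu)^{1/s},\ (\lambda/\nu)^{1/(2s-1)}\})$ & all $\delta$\\
\midrule
Bhattacharya and Pradhan~\cite{BP} & $1<s<2$ & $O(L\sqrt n/\eps+Ln^{1-1/s}/\eps^2)$, given $n$ & ---\\
Bhattacharya and Pradhan~\cite{BP} & $1/2<s<1$ & $O(L\sqrt n/\eps+Ln^{1/s-1}/\eps^2)$, given $n$ & ---\\
\textbf{This work} & every real $s$ & $O(Q_s(\nu,\eps,\delta))$ & all $\delta$\\
\bottomrule
\end{tabular}}
\end{table}

\subparagraph*{Individual weighted sets.}
Let $s\ge1$. Put $\Lambda_s:=W/M_s^{1/s}=1/\|p\|_s\ge1$.
Let $\phi_v:=w_v^s/M_s=(\Lambda_sp_v)^s$ be the share of $v$ in the moment, and let $\mu_v(q):=(1-p_v)^q$ be the probability that $q$ samples miss $v$.
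Define
\[
P(q):=\sum_v p_v(1-\mu_v(q)),\qquad U(q):=\sum_v\phi_v\mu_v(q),\qquad B(q):=\sum_v\frac{\phi_v^2}{p_v}\mu_v(q),
\]
and set $\sigma^2(q):=B(q)+U(q)^2/P(q)$ and $q_0:=L\Lambda_s\eps^{-1/s}$. The instance parameter is
\[
T_s(w,\eps,\delta):=\min\{q\in\mathbb N:\ q\ge q_0\ \text{ and }\ q\ge\lambda\sigma^2(q)\}.
\]

\begin{theorem}\label{thm:instance}
Fix a real $s\ge1$. Under weighted sampling, there is an advice-free $(\eps,\delta)$-estimator of $M_s$ with cost $O(T_s(w,\eps,\delta))$ on every input $w$.
Conversely, if $\eps\le1/1600$, then every $(\eps,\delta)$-estimator has cost $\Omega(T_s(w,\eps,\delta))$ on every input $w$.
\end{theorem}

The lower bound applies even to an estimator designed for the particular input $w$, labels included.
The restriction $s\ge1$ is necessary, because for $s<1$ no estimator has finite cost on arbitrary weighted sets (Section~\ref{sec:hidden}).

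\subparagraph*{Individual graphs.}
An edge carries more information than a single endpoint, and this changes the answer.

\begin{theorem}\label{thm:graphs}
Fix a real $s\ge1$ and consider endpoint access.
\begin{enumerate}
\item On every graph, the estimator of Theorem~\ref{thm:instance} has cost $O(\lambda\Lambda_{\bar s})$, and every $(\eps,\delta)$-estimator has cost $\Omega(\Lambda_{\bar s})$.
\item For every sufficiently small $\eps$ and every $(\eps,1/3)$-estimator $\mathcal A$, there are a graph $G$ and an $(\eps,1/3)$-estimator $\mathcal B$ such that, on $G$, the cost of $\mathcal A$ is $\Omega(\eps^{-2})$ and the cost of $\mathcal B$ is $O(\eps^{-2+1/\bar s})$.
\end{enumerate}
\end{theorem}

\subsection{Technical Overview}
\subparagraph*{Estimating only the unseen part.}
The elements of a sampled set $S$ contribute a known amount to $M_s$.
We estimate the remainder by comparing fresh samples outside $S$ with fresh samples inside $S$.
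For $s=1$ this is essentially the endpoint mass estimator of~\cite{FS}, and a similar ratio is used in~\cite{BMP}.
Its relative variance is about $\sigma^2(q)/q$.
We double $q$ until a test certifies that this variance is small.
The test errs with probability $e^{-\Omega(2^jL)}$ in round $j$, so the union bound over rounds costs nothing.

\subparagraph*{Deleting after sampling.}
For the instance lower bound, we first run the algorithm and then delete a random set of elements that it has not seen.
Conditional on the deleted set, the samples are an explicit exponential tilt of samples from the smaller input.
Controlling the tilt takes only first and second moments, yet it gives the right dependence on $\delta$.

\subparagraph*{Using the edges.}
For edge counting with small $\nu$, we keep the greedy cover of~\cite{FS} and replace their collision estimator with a martingale.
The graph lower bounds reuse three of their gadgets with new parameters, all through one reduction from approximate counting of bits.
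The separation in Theorem~\ref{thm:graphs} uses degrees as vertex names.
An algorithm that knows the list of names can rule out extra vertices by a birthday test.

\subsection{Further Related Work}
\subparagraph*{Weighted sampling.}
Sum estimation in this model goes back to Motwani, Panigrahy and Xu~\cite{MPX}, and Aliakbarpour et al.~\cite{ABG} used random edges to count stars.
Braams~\cite{Braams} studies statistical estimators of $W$ from samples with revealed weights.
For integers $s\ge1$, the algorithms of~\cite{BMP} use $O(\lambda\Lambda_{\bar s}+L\Lambda_2\log\Lambda_2)$ samples, and their instance lower bound for $s=1$ is $\Omega(\Lambda_2/\eps)$.
Our $T_s$ is always $O(\lambda\Lambda_{\bar s})$ (Section~\ref{sec:graphs}).
The lower bound $\Omega(\lambda n^{1-1/s})$ stated in~\cite{BP} does not hold over its whole stated range, as shown in~\cite{FS}.

\subparagraph*{Confidence and instance optimality.}
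Median amplification is also known to be suboptimal in distribution testing~\cite{DGPP}.
Instance optimal sequential estimators are known for means of bounded variables~\cite{DKLR}, and have been studied for block sampling~\cite{NRTT} and the $\ell_2$ norm of a distribution~\cite{Adar}.

\section{Algorithm for Weighted Sampling}\label{sec:alg}
In this section and the next, $s\ge1$, and we abbreviate $M:=M_s$, $\Lambda:=\Lambda_s$ and $T:=T_s(w,\eps,\delta)$.
The functions $B$ and $U$ are nonincreasing and $P$ is nondecreasing, so $\sigma^2$ is nonincreasing. Hence
\begin{equation}\label{eq:mono}
\lambda\sigma^2(q)\le T\quad(q\ge T),\qquad\qquad T_s(w,\eps,\delta^i)\le iT\quad(i\in\mathbb N).
\end{equation}

\subsection{The Residual Estimator}
Given a set $S$ and fresh samples $X_1,\dots,X_q$, let
\begin{equation}\label{eq:est}
\widehat M:=\sum_{v\in S}w_v^s+w(S)\,\frac{\sum_{i:\,X_i\notin S}w_{X_i}^{s-1}}{|\{i:X_i\in S\}|},
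\end{equation}
with $\widehat M:=0$ if the denominator vanishes.
A sample $v\notin S$ enters this estimate in proportion to $g_v:=\phi_v/p_v=\Lambda^sp_v^{s-1}$.
The error therefore depends on $p_S$ and on the range, mean and second moment of $g$ outside $S$.

\subsection{Choosing the Sample Size Without Advice}
Algorithm~\ref{alg:main} first computes constant factor estimates $\wt W$ and $\wt\Lambda$. From these it forms
\[
\beta:=\wt\Lambda\eps^{-1/s},\qquad \wt p_v:=3w_v/\wt W,\qquad \wt g_v:=\wt\Lambda^s\wt p_v^{\,s-1}.
\]
Call $v$ \emph{large} if $\wt p_v>1/\beta$. In a round with sample size $q$ and set $S$, the test uses
\[
\wt P:=\frac{w(S)}{3\wt W},\qquad
\Psi(v):=\Ind[v\notin S]\left(\frac{R\,\wt g_v^{\,2}}{\eps^2q}+\frac{\wt g_v}{\eps}\sqrt{\frac{R}{q\wt P}}\right).
\]

\begin{algorithm}[t]
\caption{Estimating $M_s$ from weighted samples}\label{alg:main}
\begin{algorithmic}[1]
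\Require Weighted samples; $s\ge1$, $\eps$, $\delta$. Every step draws fresh samples.
\State $\ell\gets\ln(100/\delta)$, $R\gets\lceil400\ell\rceil$.
\State\label{ln:W} Sample until the first time $t$ at which $R$ samples have repeated an earlier element. Set $\wt W\gets R^{-1}\sum_{i<t}w(S_i)$, where $S_i$ is the set of the first $i$ samples.
\State\label{ln:L} Draw $X_1,X_2,\dots$ until the first $t$ with $\sum_{i\le t}(t\,w_{X_i}/\wt W)^{s-1}\ge(3R)^s$. Set $\wt\Lambda\gets t/R$.
\For{$j=0,1,2,\dots$}
\State $q\gets2^j\lceil R\beta\rceil$. Draw $q$ samples and let $S$ be the set of elements seen.
\State Draw $q$ test samples.
\If{$q\wt P\ge R$, no test sample is a large element outside $S$, and the average of $\Psi$ over the test samples is at most $1$}
\State Draw $q$ more samples and \Return the value~\eqref{eq:est}.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
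Algorithm~\ref{alg:main} returns a value that is not a $(1\pm\eps)$-estimate of $M$ with probability at most $\delta$.
With probability at least $7/8$, it halts after $O(T)$ samples.
\end{theorem}

The proof is in Appendix~\ref{app:alg}.
We pass to expected cost by the parallel simulation of Chen and Li~\cite{CL}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:instance}]
Run independent copies $i=1,2,\dots$ of Algorithm~\ref{alg:main}, copy $i$ with failure probability $\delta^{i+1}$.
Give copy $i$ the samples whose index is an odd multiple of $2^{i-1}$, and return the first answer.
The error probability is at most $\sum_{i\ge1}\delta^{i+1}\le\delta$.
By~\eqref{eq:mono}, copy $i$ halts within $O(2^i(i+1)T)$ samples in total with probability at least $7/8$, independently of the other copies.
The cost is therefore $O(\sum_{i\ge1}8^{1-i}2^i(i+1)T)=O(T)$.
\end{proof}

\section{Lower Bounds for Weighted Sampling}\label{sec:wlb}
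\subparagraph*{Lower bound strategy.}
In all lower bounds we assume $\delta\le1/10$.
This loses nothing: a median of $O(1)$ runs achieves it at a constant factor in cost on each input, and our bounds are nondecreasing in $L$.
On graphs we count only edge samples and reveal the endpoint degrees for free.

Call two inputs \emph{separated} if their moments $x,y$ satisfy $|x-y|>\eps(x+y)$, so that no number is a $(1\pm\eps)$-estimate of both.
Either $y\ge(1+3\eps)x$ or $y\le(1-2\eps)x$ suffices.
Suppose that an estimator has cost $t$ on an input $I$, and let $q\ge\lfloor10t\rfloor$ be an integer.
Let $\mathcal E$ be the event that it halts within $q$ samples with a $(1\pm\eps)$-estimate for $I$.
By Markov's inequality and correctness,
\begin{equation}\label{eq:event}
\Prob_I[\mathcal E]\ge0.8,\qquad \Prob_{I'}[\mathcal E]\le\delta\quad\text{for every $I'$ separated from $I$.}
\end{equation}

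\subsection{A Hidden Part}\label{sec:hidden}
The following is the usual argument for a part of the input that is never sampled; compare~\cite{BP}.

\begin{lemma}\label{lem:hidden}
Let $I'$ be separated from $I$ and arise from it by adding elements of total weight $\rho W$, or a vertex-disjoint graph with $\rho m$ edges.
Then every estimator that is correct on both has cost at least $L/(20\rho)$ on $I$.
\end{lemma}
\begin{proof}
Take $q=\lfloor10t\rfloor$. Every sequence of $q$ samples from $I$ has $(1+\rho)^{-q}$ times its probability under $I'$.
So~\eqref{eq:event} gives $\delta\ge0.8e^{-\rho q}$, and $\rho q\ge L/2$.
\end{proof}

Adding one element of weight $(3\eps M)^{1/s}$ shows that every estimator has cost $\Omega(q_0)$ on $w$.
For $s<1$, sufficiently many new elements of arbitrarily small total weight double the moment, so the cost is infinite.

\subsection{Random Deletions}
Let $\bar\phi_v:=\min\{\phi_v,\eps\}$, and define $\bar U,\bar B,\bar\sigma^2$ with $\bar\phi$ in place of $\phi$.

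\begin{lemma}\label{lem:delete}
There is an absolute constant $C_0\ge1$ with the following property.
Let $\eps\le1/1600$, and let $q\ge3q_0$ be an integer with $\lambda\bar\sigma^2(q)\ge C_0q$.
Then every algorithm that is an $(\eps,\delta)$-estimator on the restrictions of $w$ to nonempty subsets of $V$ has cost at least $q/10$ on $w$.
\end{lemma}

The proof is in Appendix~\ref{app:delete}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:instance}]
For $q\ge q_0$ we have $\phi_v/\eps\le(qp_v)^s$, so $\phi_v\le\bar\phi_v\max\{1,(qp_v)^s\}$.
Also $\mu_v(2q)\le\mu_v(q)e^{-qp_v}$ and $P(2q)\ge P(q)$.
Since $\max\{1,x^{2s}\}e^{-x}$ is bounded for $x\ge0$, it follows that $\sigma^2(2q)\le C_1\bar\sigma^2(q)$ for a constant $C_1=C_1(s)\ge2$.

Put $q:=\lfloor(T-1)/(C_0C_1)\rfloor$.
If $q<3q_0$, then $T=O(q_0)$, and Section~\ref{sec:hidden} gives the claim.
Otherwise $T-1\ge2q\ge q_0$, and the minimality of $T$ yields
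\[
C_1\lambda\bar\sigma^2(q)\ge\lambda\sigma^2(T-1)>T-1\ge C_0C_1q.
\]
Lemma~\ref{lem:delete} now gives cost at least $q/10=\Omega(T)$.
\end{proof}

\section{Algorithms for Edge Count and Degree Moment Estimation}
This section proves Theorem~\ref{thm:upper}.
As in~\cite{FS}, we use the set $C^\star$ of endpoints of a maximum matching.
It is a vertex cover, so $|C^\star|=2\nu$ and $p_{C^\star}\ge1/2$.

\subsection{Exponents Above One}\label{sec:above}
We bound $T_s$ for $s\ge1$.
H\"older's inequality on $C^\star$, and Cauchy--Schwarz with $1-\mu_v(q)\ge qp_v/(1+qp_v)$, give two inequalities from~\cite{FS}:
\[
\Lambda_s\le2(2\nu)^{1-1/s},\qquad P(q)\ge\sum_{v\in C^\star}\frac{qp_v^2}{1+qp_v}\ge\frac{q}{4(2\nu+q)}.
\]
In particular, $q_0=O(L\nu^{1-1/s}\eps^{-1/s})$.
Write $x_v:=qp_v$, so that $\phi_v=(\Lambda_s/q)^sx_v^s$ and $\mu_v(q)\le e^{-x_v}$.
We have $\sum_v\phi_v=1$ and $\sum_vx_v=q$, and $x^ae^{-x}$ is bounded for each $a\ge0$. Therefore
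\[
\frac{B(q)}q\le\sum_v\frac{\phi_v^2e^{-x_v}}{x_v}=O\!\left(\min\left\{\frac{\Lambda_s^s}{q^s},\frac{\Lambda_s^{2s}}{q^{2s-1}}\right\}\right),\qquad
U(q)=O\!\left(\min\left\{1,\frac{\Lambda_s^s}{q^{s-1}}\right\}\right).
\]
Combining these bounds,
\begin{equation}\label{eq:sigma}
\frac{\sigma^2(q)}q=O\!\left(\frac{\nu^{s-1}}{q^s}+\frac1q+\frac\nu{q^2}\right)\ \text{ for all $q$},\qquad
\frac{\sigma^2(q)}q=O\!\left(\frac{\nu^{2s-2}}{q^{2s-1}}\right)\ \text{ for $q\ge\nu$}.
\end{equation}
If $\nu\ge\lambda$, the first bound is at most $1/\lambda$ once $q$ is a large constant times $\nu(\lambda/\nu)^{1/\bar s}$.
If $\nu<\lambda$, the second is at most $1/\lambda$ once $q$ is a large constant times $\nu(\lambda/\nu)^{1/(2s-1)}$.
Hence $T_s=O(Q_s(\nu,\eps,\delta))$ for $s>1$, and Theorem~\ref{thm:instance} applies.

\subsection{Edge Count}
For $s=1$, the first bound in~\eqref{eq:sigma} gives $T_1=O(\lambda+\sqrt{\nu\lambda})$.
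For small $\nu$ we use Algorithm~\ref{alg:cover}.
Its first two lines are a sequential form of the greedy cover of~\cite{FS}.
It then infers the number of edges inside the cover from the rate at which new ones appear.

\begin{algorithm}[t]
\caption{Estimating $m$ from a cover and the discovery rate of its edges}\label{alg:cover}
\begin{algorithmic}[1]
\Require Endpoint access to $G$; $\eps$, $\delta$. Let $\ell:=\ln(100/\delta)$.
\State Draw random edges, adding each to a matching $\mathcal M$ if it is disjoint from the edges of $\mathcal M$. Stop at the first time $t$ with $\eps t\ge8|\mathcal M|+16\ell$.
\State Let $C$ be the set of endpoints of $\mathcal M$, and query $D(C):=\sum_{v\in C}d_v$.
\State Draw $q:=\lceil16(|C|\sqrt\ell+\ell)/\eps\rceil$ fresh edges. Let $K_t$ count the distinct edges with both endpoints in $C$ among the first $t$ of them.
\State $\bar K\gets q^{-1}\sum_{t=0}^{q-1}K_t$.
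\State \Return $(D(C)-\bar K)/(1+K_q/q)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:cover}
Algorithm~\ref{alg:cover} always makes $O(\nu\sqrt\lambda+L/\eps)$ queries, and it returns a $(1\pm\eps)$-estimate of $m$ with probability at least $1-\delta$.
\end{theorem}

The proof is in Appendix~\ref{app:cover}.
Alternate the queries of the two estimators, each run with failure probability $\delta/2$, and use the first answer.
This proves Theorem~\ref{thm:upper} for $s=1$.

\subsection{Exponents Below One}
For $s<1$ and a weighted sample $X$, we have $M_s=W\cdot\E[d_X^{s-1}]$ with $d_X^{s-1}\in(0,1]$.
We estimate each factor with parameters $(\eps/3,\delta/2)$.
The first costs $O(\lambda+\sqrt{\nu\lambda})$.
For the second we use the stopping rule of Dagum, Karp, Luby and Ross~\cite{DKLR}.
Given independent copies of a $[0,1]$-valued variable with unknown mean $a>0$, it returns a $(1\pm\eps)$-estimate of $a$ with probability $1-\delta$ after $O(\lambda/a)$ copies in expectation.

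To bound $a$, let $H:=\{v:d_v>4\nu\}$.
Vertices outside $C^\star$ have degree at most $2\nu$, so $H\subseteq C^\star$.
Each vertex of $H$ sends at least half of its edges outside $C^\star$.
Thus $1-p_H\ge p_{V\setminus C^\star}\ge p_H/2$, which gives $1-p_H\ge1/3$ and $a\ge(4\nu)^{s-1}/3$.
The total cost is $O(\nu^{1-s}\lambda+\sqrt{\nu\lambda})$, completing the proof of Theorem~\ref{thm:upper}.

\section{Lower Bounds for Edge Count and Degree Moment Estimation}
This section proves Theorem~\ref{thm:lower}.
We assume that $\eps$ is small in terms of $s$.
The graphs in each construction are padded with isolated vertices to a common vertex set, so knowing $n$ does not help.

\subsection{Hidden Stars and Matchings}
\subparagraph*{A hidden star ($s\ge1$).}
Take $k-1$ disjoint stars with $D$ leaves each, where $D$ is large. Then $m=(k-1)D$ and $M_s\le2kD^s$.
Adding a star with $\lceil(6\eps k)^{1/s}D\rceil$ leaves multiplies $M_s$ by at least $1+3\eps$ and keeps $\nu\le k$.
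Lemma~\ref{lem:hidden} gives cost
\begin{equation}\label{eq:star}
\Omega(Lk^{1-1/s}\eps^{-1/s}).
\end{equation}

\subparagraph*{A matching (every $s$, $k\ge\lambda$).}
This is the hard input of~\cite{BT,FS}.
On subgraphs of a matching with $k$ edges, $M_s=2m$, and endpoint access amounts to weighted sampling of unit weights.
Apply Lemma~\ref{lem:delete} to these weights with exponent $1$ and $q:=\lfloor\frac12\sqrt{k\lambda/C_0}\rfloor\le k/2$.
Here $\phi_v=1/k\le\eps$, $\bar U(q)\ge1/2$ and $P(q)\le q/k$, so $\lambda\bar\sigma^2(q)\ge\lambda k/(4q)\ge C_0q$.
Also $q=\Omega(\lambda)$, which exceeds $3q_0=3L/\eps$ for small $\eps$.
The cost is therefore
\begin{equation}\label{eq:matching}
\Omega(\sqrt{k\lambda}).
\end{equation}

\subsection{Switching Families}
A \emph{switching family} consists of graphs $G_z$, $z\in\{0,1\}^N$, whose edges come from a common set of \emph{candidates}.
Each bit owns at most $g$ candidates, and no candidate has two owners.
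The bit determines whether an owned candidate is present and, if so, the degrees of its endpoints.
Candidates without an owner are always present, with endpoint degrees independent of $z$.
We write $|z|$ for the number of ones in $z$.

\begin{lemma}\label{lem:switch}
Suppose that every $G_z$ has at least $m_0$ edges and that $M_s(G_z)=a+b|z|\le\bar M$, where $b\ne0$.
If $N\ge32$ and $\eps\bar M\le|b|N/96$, then every $(\eps,\delta)$-estimator for the family has cost
\[
\Omega\!\left(\frac{m_0}{g}\min\left\{1,\frac{\lambda Nb^2}{\bar M^2}\right\}\right)
\]
on some $G_z$.
\end{lemma}

The proof is in Appendix~\ref{app:switch}.
We will use the following special case twice.
If $|b|=\Theta(1)$, $g=O(1)$ and $\bar M=O(\sqrt{\lambda N})$, then the hypotheses hold whenever $N\ge CL$ for a large constant $C$, and the cost is $\Omega(m_0)$.
The first three gadgets below come from~\cite{FS}.

\subparagraph*{Edge splits ($s=1$).}
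Let $\kappa:=\min\{\lfloor k/2\rfloor,\lfloor\sqrt\lambda\rfloor\}$ and start from $K_{\kappa,\kappa}$, so $N=\kappa^2$.
Each edge $uv$ has a bit, which either keeps it or replaces it with edges $ux,vy$ to two private leaves.
Attach $m_0:=\lceil\kappa\sqrt\lambda\rceil\ge N$ more leaves to one vertex of $K_{\kappa,\kappa}$.
Then $\nu\le k$, $g=3$, and $M_1=2(m_0+N+|z|)\le6m_0=O(\sqrt{\lambda N})$.
If $N\ge CL$, the cost is
\begin{equation}\label{eq:split}
\Omega(m_0)=\Omega(\min\{k\sqrt\lambda,\lambda\}).
\end{equation}
If $N<CL$, then $m_0=O(L/\eps)$, and~\eqref{eq:star} gives the same bound.

\subparagraph*{Stars and isolated edges ($s>1$, $k\ge2^{s+2}\lambda$).}
Let $N:=\lceil\lambda\rceil$ and $D:=\lfloor(k/(2N))^{1/s}\rfloor\ge2$, so $ND^s=\Theta(k)$.
Start from $m_0:=\lfloor k/2\rfloor$ isolated edges.
Each bit adds, on private vertices, either $D$ isolated edges or a star with $D$ leaves.
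Then $\nu\le k/2+ND\le k$, $g=2D$, $b=D^s-D=\Theta(D^s)$, and we may take $\bar M=2k$.
Since $\bar M/b=O(N)$, Lemma~\ref{lem:switch} applies and gives cost
\begin{equation}\label{eq:stars}
\Omega(k/D)=\Omega(k(\lambda/k)^{1/s}).
\end{equation}

\subparagraph*{Paired centers ($s>1$, $k<\lambda$).}
A \emph{pair gadget} on centers $u,v$ has private vertices $x,y$. Its bit selects either $ux,vy$ or $ux,vx$.
It adds one to the degree of each center in both cases, and it has $g=3$ and $b=2^s-2$.
Take $\lfloor k/2\rfloor$ disjoint pairs of centers, each with $D:=\lceil(\lambda/k)^{1/(2s-1)}\rceil$ gadgets.
Then $\nu\le k$, $N=\Theta(kD)$, $m_0=2N$, and $\bar M=O(kD^s)=O(\sqrt{\lambda N})$.
If $N\ge CL$, the cost is
\begin{equation}\label{eq:paired}
\Omega(N)=\Omega(k(\lambda/k)^{1/(2s-1)}).
\end{equation}
If $N<CL$, the same bound follows from~\eqref{eq:star}.

\subparagraph*{Diluted pairs ($s<1$).}
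Take the complete bipartite graph between $k$ centers and $\lceil Nk^{-s}\rceil$ other vertices, and put $N$ pair gadgets on two of the centers.
The centers cover all edges, so $\nu\le k$.
As $N\to\infty$, the centers contribute $o(N)$ to $M_s$, the other side contributes $N+o(N)$, and the gadget vertices contribute at most $2N$.
For large $N\ge\lambda$ we may therefore take $\bar M=4N$ and $m_0=Nk^{1-s}$.
Lemma~\ref{lem:switch} gives cost
\begin{equation}\label{eq:diluted}
\Omega(k^{1-s}\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $s<1$, use~\eqref{eq:diluted} and~\eqref{eq:matching}; if $k<\lambda$, then $\sqrt{k\lambda}\le k^{1-s}\lambda$.
For $s\ge1$, the first term of $Q_s$ is~\eqref{eq:star}.
For $s=1$, the second term follows from~\eqref{eq:split} if $k<\lambda$, and from~\eqref{eq:matching} otherwise.
For $s>1$ and $k<\lambda$, it is~\eqref{eq:paired}.
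For $s>1$ and $k\ge2^{s+2}\lambda$, it is the larger of~\eqref{eq:matching} and~\eqref{eq:stars}.
In the remaining range $k=\Theta(\lambda)$, the bound~\eqref{eq:matching} suffices.
\end{proof}

\section{Instance Optimality Under Endpoint Access}\label{sec:graphs}
\subsection{Fixed Accuracy}
\begin{proof}[Proof of part 1 of Theorem~\ref{thm:graphs}]
Note that $\Lambda_{\bar s}=\max\{\Lambda_s,\Lambda_2\}$.
Let $q:=\lceil4\lambda\Lambda_{\bar s}\rceil\ge q_0$ and $x:=q/\Lambda_2\ge4\lambda$.
We have $B(q)\le\max_vg_v\le\Lambda_s$, because $\Lambda_sp_v\le1$.
Since $qp_v\le x$ for all $v$,
\[
qP(q)\ge\sum_v\frac{(qp_v)^2}{1+qp_v}\ge\frac{x^2}{1+x}\ge2\lambda.
\]
Thus $\lambda\sigma^2(q)\le q/4+q/2$ and $T_s\le q$.

For the lower bound, adding a disjoint star with $\lceil M_s^{1/s}\rceil$ leaves at least doubles $M_s$.
Lemma~\ref{lem:hidden} then gives cost $\Omega(\Lambda_s)$.
Next compare $G$ with two disjoint copies of $G$, and couple their samples by projection.
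The algorithm sees the same responses unless two projected edges share a vertex.
Among $q$ samples this has probability at most $\binom q2\sum_v(d_v/m)^2\le2q^2/\Lambda_2^2$.
By~\eqref{eq:event}, the cost is $\Omega(\Lambda_2)$.
\end{proof}

\subsection{Tagged Centers}\label{sec:tagged}
Let $k:=\lceil\eps^{-2}\rceil$ and $k':=\lceil(1+4\eps)k\rceil$, and let $N$ be a large multiple of $k$.
For $j\in\{k,k'\}$, fix a bipartite graph with $j$ \emph{centers} of degree $N$ and $jN/k$ \emph{connectors} of degree $k$.
For instance, arrange the centers in a cycle and use each cyclic interval of length $k$ as the neighborhood of $N/k$ connectors.
For an injection $\tau:[j]\to[k']$, form $G_{j,\tau}$ by attaching $\tau(i)$ leaves to center $i$.

The leaves are almost never sampled, but they give the centers distinct degrees.
If $\tau$ is unknown, these degrees do not help in estimating $j$.
If $\tau$ is known, too few centers are ruled out by the degree of the connectors, and too many force two centers to have the same degree.
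Appendix~\ref{app:tagged} turns this into a proof of part 2 of Theorem~\ref{thm:graphs}.

\section{Conclusion}
For small $\eps$, the matching number determines the worst case cost of estimating every real degree moment at every confidence level.
Under weighted sampling, a single algorithm is optimal on all inputs at once.
Under endpoint access, such an algorithm exists only if the constant may depend on the accuracy.

\subparagraph*{Future work.}
At constant $\delta$, Theorem~\ref{thm:graphs} places the best competitive ratio under endpoint access between $\Omega(\eps^{-1/\bar s})$ and $O(\eps^{-2})$.
We have not determined its exponent.
We have also not tracked how the constants behave as $s\to1$, where $Q_s$ is discontinuous.

\begin{thebibliography}{99}
\bibitem{Adar} T. Adar. Instance-optimal estimation of L2-norm. arXiv:2602.21937, 2026.
\bibitem{ABG} M. Aliakbarpour, A. S. Biswas, T. Gouleakis, J. Peebles, R. Rubinfeld, and A. Yodpinyanee. Sublinear-time algorithms for counting star subgraphs via edge sampling. \emph{Algorithmica}, 80, 2018.
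\bibitem{BT} L. Beretta and J. T\v{e}tek. Better sum estimation via weighted sampling. \emph{ACM Transactions on Algorithms}, 2024. arXiv:2110.14948.
\bibitem{BMP} A. Bhattacharya, S. Mondal, and P. Pradhan. Almost instance optimal sum and moment estimation using weighted sampling. arXiv:2610.08134, 2026.
\bibitem{BP} A. Bhattacharya and P. Pradhan. Improved sublinear-time moment estimation using weighted sampling. In \emph{CIAC}, 2025. arXiv:2502.15333.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{Braams} B. J. Braams. Estimating the missing mass, partition function or evidence for a case of sampling from a discrete set. arXiv:2603.13207, 2026.
\bibitem{CL} L. Chen and J. Li. On the optimal sample complexity for best arm identification. arXiv:1511.03774, 2015.
\bibitem{DKLR} P. Dagum, R. Karp, M. Luby, and S. Ross. An optimal algorithm for Monte Carlo estimation. \emph{SIAM Journal on Computing}, 29(5), 2000.
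\bibitem{DGPP} I. Diakonikolas, T. Gouleakis, J. Peebles, and E. Price. Optimal identity testing with high probability. arXiv:1708.02728, 2017.
\bibitem{FS} C. Fan and W. Shin. The matching number characterizes the query complexity of edge counting and degree moment estimation. arXiv:2610.14604, 2026.
\bibitem{MPX} R. Motwani, R. Panigrahy, and Y. Xu. Estimating sum by weighted sampling. In \emph{ICALP}, 2007.
\bibitem{NRTT} S. Narayanan, V. Rozho\v{n}, J. T\v{e}tek, and M. Thorup. Instance-optimality in I/O-efficient sampling and sequential estimation. arXiv:2410.14643, 2024.
\end{thebibliography}

\appendix

\section{Analysis of Algorithm~\ref{alg:main}}\label{app:alg}
We prove Theorem~\ref{thm:alg}. Note that $\ell$ and $R$ are $\Theta(L)$.

\subparagraph*{Concentration tools.}
We use Bernstein's inequality~\cite{BLM} in the following form.
The average of $q$ independent copies of $Y\in[0,b]$ is within $\sqrt{2\ell\,\E[Y^2]/q}+b\ell/q$ of $\E[Y]$, except with probability $2e^{-\ell}$.
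We also need a standard bound that holds at all times simultaneously.

\begin{lemma}\label{lem:mart}
Let $Y_1,Y_2,\ldots\in[0,1]$ be adapted to a filtration $(\mathcal F_i)$.
Put $K_t:=\sum_{i\le t}Y_i$ and $A_t:=\sum_{i\le t}\E[Y_i\mid\mathcal F_{i-1}]$.
For fixed $0<\theta\le1$, with probability at least $1-2e^{-\ell}$,
\[
|K_t-A_t|\le\theta A_t+\ell/\theta\qquad\text{for all }t.
\]
\end{lemma}
\begin{proof}
For $y\in[0,1]$ we have $e^{\pm\theta y}\le1+(\pm\theta+\theta^2)y$.
Hence both processes $\exp(\pm\theta(K_t-A_t)-\theta^2A_t)$ are nonnegative supermartingales starting at $1$.
By Ville's maximal inequality, each ever reaches $e^\ell$ with probability at most $e^{-\ell}$.
\end{proof}

Let $S$ be the set of elements seen in $q$ samples.
The indicators $\Ind[v\in S]$ are pairwise negatively correlated, since $(1-p_u-p_v)^q\le\mu_u(q)\mu_v(q)$.
The variance bound in the first part of the next lemma is from~\cite{FS}.

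\begin{lemma}\label{lem:mass}
\begin{enumerate}
\item $\Prob[p_S<P(q)/2]\le4/(qP(q))$.
\item If $q\ge3q_0$, then $qP(q)\ge L$ or $\bar U(q)\ge1/4$.
\item If $q\ge3T$, then $qP(q)\ge qL/(3T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\E[p_S]=P(q)$.
Also $\Var[p_S]\le\sum_vp_v^2\mu_v(q)\le P(q)/q$, because $qp_v\mu_v(q)\le1-\mu_v(q)$.
Chebyshev's inequality gives part 1.

For part 2, suppose that $qP(q)<L$, and let $H:=\{v:qp_v\ge1/2\}$.
On $H$ we have $1-\mu_v(q)>1/3$, so $p_H\le3L/q$ and $\sum_{v\in H}\phi_v\le(\Lambda p_H)^s\le\eps$.
Outside $H$ we have $\mu_v(q)\ge1/2$ and $\phi_v\le(\Lambda/q)^s\le\eps$.
Hence $\bar U(q)\ge(1-\eps)/2\ge1/4$.

For part 3, monotonicity of $P$ reduces the claim to $q=3T$.
If $\bar U(q)\ge1/4$, then~\eqref{eq:mono} gives $q\ge\lambda/(16P(q))$, so $qP(q)\ge\lambda/16\ge L$.
Otherwise part 2 applies.
\end{proof}

\subparagraph*{The coarse estimates.}
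\begin{lemma}\label{lem:coarse}
With probability at least $1-4e^{-\ell}$, we have $W/3\le\wt W\le3W$ and $\Lambda\le\wt\Lambda\le13\Lambda$.
With probability at least $0.99-4e^{-\ell}$, these bounds hold and lines~\ref{ln:W} and~\ref{ln:L} use $O(T)$ samples.
\end{lemma}
\begin{proof}
In line~\ref{ln:W}, apply Lemma~\ref{lem:mart} with $\theta=1/2$ to the indicators of repeats.
Then $A_t=\sum_{i<t}p_{S_i}$, and on the good event $|K_t-A_t|\le A_t/2+R/2$.
At the stopping time $K_t=R$, so $R/3\le A_t\le3R$.
This proves the bound on $\wt W=WA_t/R$.
Now let $q:=CT$ for a large integer constant $C$.
By parts 1 and 3 of Lemma~\ref{lem:mass}, with probability at least $0.99$ we have $A_{2q}\ge q\,p_{S_q}\ge CL/6>3R$.
Together with the good event, this forces the line to stop before time $2q$.

In line~\ref{ln:L}, apply Lemma~\ref{lem:mart} with $\theta=1/2$ to $Y_i:=(\Lambda p_{X_i})^{s-1}\in[0,1]$, which has mean $1/\Lambda$.
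Write $\xi:=t/(\Lambda R)$. On the good event,
\[
(\xi-1)/2\le K_t/R\le(3\xi+1)/2,
\]
and the stopping condition reads $(W/\wt W)^{s-1}\xi^{s-1}K_t/R\ge3^s$.
For $\xi\le1$ the left side is at most $2\cdot3^{s-1}<3^s$.
For $\xi\ge12$ it is at least $3^{1-s}\xi^s/4\ge3^s$.
So the line stops at a time in $[\Lambda R,13\Lambda R]$, which is $O(q_0)$.
\end{proof}

From now on, fix values $\wt W,\wt\Lambda$ that satisfy these bounds. Then
\[
p_v\le\wt p_v\le9p_v,\qquad g_v\le\wt g_v\le117^sg_v,\qquad p_S/9\le\wt P\le p_S.
\]
A large element has $p_v>1/(9\beta)$ and hence $\phi_v>\eps/117^s$.
Every other element has $\wt g_v\le\wt\Lambda^s\beta^{1-s}=\eps\beta$.

\subparagraph*{Soundness of the test.}
Call a round \emph{good} if $q\wt P\ge R$, all large elements lie in $S$, and $\E[\Psi(X)\mid S]\le2$ for a fresh sample $X$.
Consider a round $j$ that is not good.
\begin{itemize}
\item If $q\wt P<R$, the test fails.
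\item If a large element lies outside $S$, the test samples miss it with probability at most $e^{-q/(9\beta)}$.
\item Otherwise $0\le\Psi\le R\beta^2/q+\beta\le2\beta$ and $\E[\Psi(X)\mid S]>2$. By the Chernoff bound, the test average is at most $1$ with probability at most $e^{-q/(8\beta)}$.
\end{itemize}
Since $q\ge2^jR\beta$, the probability that some round passes without being good is at most $\sum_{j\ge0}e^{-2^jR/9}\le e^{-\ell}$.

\subparagraph*{Accuracy.}
Condition on passing in a good round. For the final samples, put
\[
\gamma:=\frac1q\sum_{i:\,X_i\notin S}g_{X_i},\qquad \eta:=\frac{|\{i:X_i\in S\}|}{qp_S},\qquad u:=\sum_{v\notin S}\phi_v=\E[\gamma].
\]
Dividing~\eqref{eq:est} by $M$ gives $\widehat M/M-1=\gamma/\eta-u$.
Because the round is good, $qp_S\ge R$, and $g_v\le\eps\beta$ outside $S$. Moreover,
\[
\sum_{v\notin S}p_vg_v^2\le\frac{2\eps^2q}R,\qquad u\le2\eps\sqrt{\frac{qp_S}R}.
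\]
Recall that $\ell/R\le1/400$. By Bernstein's inequality, except with probability $4e^{-\ell}$,
\[
|\gamma-u|\le2\eps\sqrt{\ell/R}+\eps\ell/R\le\frac{3\eps}{20},\qquad
|\eta-1|\le3\sqrt{\frac{\ell}{qp_S}}\le\frac3{20}.
\]
These bounds give $u|\eta-1|\le6\eps/20$, and so
\[
|\widehat M/M-1|\le\frac{|\gamma-u|+u|\eta-1|}{\eta}\le\frac{9\eps}{17}.
\]
The total probability of a wrong output is at most $(4+1+4)e^{-\ell}\le\delta$.

\subparagraph*{Number of samples.}
Consider a round with $q\ge CT$, for a large constant $C$. We check the three conditions of the test.

First, by Lemma~\ref{lem:mass}, except with probability $12/C$ we have $p_S\ge P(q)/2$.
In that case $q\wt P\ge qP(q)/18\ge CL/54\ge R$.

Second, $\mu_v(q)\le\mu_v(T)e^{-(q-T)p_v}\le\mu_v(T)/((q-T)p_v)$.
The expected number of large elements outside $S$ is therefore at most
\[
\frac{117^{2s}B(T)}{\eps^2(q-T)}\le\frac{117^{2s}\,T}{L(q-T)}=O(1/C).
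\]

Third, averaging over both $S$ and a test sample $X$, and using~\eqref{eq:mono},
\[
\E\bigl[\Psi(X)\,\Ind[p_S\ge P(q)/2]\bigr]
=O\!\left(\frac{\lambda B(q)}q+\sqrt{\frac{\lambda U(q)^2}{qP(q)}}\right)=O(C^{-1/2}).
\]

By Markov's inequality, such a round passes with probability at least $0.99$ when $C$ is large.
The first round has size $\lceil R\beta\rceil=O(q_0)$ and the sizes double.
So the rounds up to the first one with $q\ge CT$ use $O(T)$ samples in total.
With Lemma~\ref{lem:coarse}, the algorithm halts after $O(T)$ samples with probability at least $0.98-4e^{-\ell}\ge7/8$.
This proves Theorem~\ref{thm:alg}.

\section{Analysis of Random Deletions}\label{app:delete}
We prove Lemma~\ref{lem:delete}.
Suppose that the cost is below $q/10$, and let $\mathcal E$ be the event in~\eqref{eq:event}.
We write $\mu_v,P,\bar U,\bar B$ for the values at $q$.

\subparagraph*{Construction of the deleted set.}
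Below we choose numbers $a_v\in[0,1/2]$ with
\begin{equation}\label{eq:av}
\sum_va_v\bar\phi_v\mu_v=20\eps.
\end{equation}
Draw $q$ samples from $w$, with set of seen elements $S$.
Then put each $v\notin S$ into a set $F$ independently with probability $a_v$.
The symbols $\Prob$ and $\E$ refer to this joint experiment.
The symbols $\Prob_F$ and $\E_F$ refer to $q$ samples from the restriction of $w$ to the nonempty set $V\setminus F$.

The indicators $\Ind[v\in F]$ are pairwise negatively correlated and have means $a_v\mu_v$.
So $\sum_{v\in F}\bar\phi_v$ has mean $20\eps$ and variance at most $20\eps^2$.
By Chebyshev's inequality, it is at least $2\eps$ with probability at least $0.9$.
In that case the restricted input is separated from $w$, and $\Prob_F[\mathcal E]\le\delta$.

\subparagraph*{The conditional law of the samples.}
Put $\alpha_v:=-\ln(1-a_v)\in[a_v,2a_v]$ and $Z:=\sum_{v\in S}\alpha_v$.
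For a sample sequence $x$ that avoids $F$, the joint probability of $(x,F)$ is
\[
(1-p_F)^q\,\Prob_F[x]\prod_{v\in F}a_v\prod_{v\notin F\cup S}(1-a_v)=c(F)\,\Prob_F[x]\,e^{Z(x)},
\]
where $c(F)$ does not depend on $x$. By Jensen's inequality,
\begin{equation}\label{eq:tilt}
\Prob[x\mid F]=\frac{\Prob_F[x]\,e^{Z(x)}}{\E_F[e^Z]}\le\Prob_F[x]\,e^{Z(x)-\E_F[Z]}.
\end{equation}
We will find $a_v$ and a number $J\le3200L/C_0$ such that
\begin{equation}\label{eq:goal}
\Var[Z]\le J,\qquad \Prob\bigl[\E[Z]-\E_F[Z]\le60J\bigr]\ge0.9.
\end{equation}
Given this, for large $C_0$ we have $Z-\E_F[Z]\le\sqrt{10J}+60J\le L/2$ with probability at least $0.8$.
The three events
\[
\mathcal E,\qquad \sum_{v\in F}\bar\phi_v\ge2\eps,\qquad Z-\E_F[Z]\le L/2
\]
then hold together with probability at least $0.8-0.1-0.2=0.5$.
On the other hand, condition on $F$ and apply~\eqref{eq:tilt}; the private coins of the algorithm are independent of $(x,F)$.
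This bounds the same probability by $\delta e^{L/2}=\sqrt\delta<0.5$, a contradiction.

It remains to arrange~\eqref{eq:av} and~\eqref{eq:goal}.
Since $\lambda\bar\sigma^2(q)\ge C_0q$, one of the following two cases holds.

\subparagraph*{Case 1: $\lambda\bar B\ge C_0q/2$.}
Set $a_v:=20\eps\bar\phi_v/(p_v\bar B)$, which satisfies~\eqref{eq:av}.
We have $\bar\phi_v\le\phi_v^{1/s}\eps^{1-1/s}=\Lambda p_v\eps^{1-1/s}$, so $a_v\le40q_0/(C_0q)\le1/2$.
Let $J:=\sum_v\alpha_v^2\mu_v(1-\mu_v)$.
Negative correlation gives $\Var[Z]\le J$. Using $1-\mu_v\le qp_v$,
\[
J\le4q\sum_va_v^2p_v\mu_v=\frac{1600\eps^2q}{\bar B}\le\frac{3200L}{C_0}.
\]
Deleting $F$ can only increase the chance that a remaining element is seen. Hence
\[
\E[Z]-\E_F[Z]\le\sum_{v\in F}\alpha_v(1-\mu_v).
\]
The right side is nonnegative and has mean $\sum_va_v\alpha_v\mu_v(1-\mu_v)\le J$.
Markov's inequality proves~\eqref{eq:goal}.

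\subparagraph*{Case 2: $\lambda\bar U^2/P\ge C_0q/2$.}
Set every $a_v$ equal to $a:=20\eps/\bar U$, which satisfies~\eqref{eq:av}.
Then $a^2qP\le800L/C_0$.
By part 2 of Lemma~\ref{lem:mass}, either $a^2\le800/C_0$ or $a\le80\eps$.
In both cases $a\le1/20$ for large $C_0$.
Let $\alpha:=-\ln(1-a)$ and $J:=\alpha^2qP\le3200L/C_0$.

Here $Z=\alpha(q-Y)$, where $Y:=q-|S|$ is the number of repeats.
Let $Y^{(i)}$ be the number of repeats when sample $i$ is omitted.
The difference $Y-Y^{(i)}$ indicates whether sample $i$ occurs among the others, so its mean is $P(q-1)\le P$.
The Efron--Stein inequality~\cite{BLM} gives $\Var[Y]\le\sum_i\E[(Y-Y^{(i)})^2]\le qP$. Thus $\Var[Z]\le J$.

Next,
\[
\E[Y]=\sum_{i=0}^{q-1}\sum_vp_v\bigl(1-(1-p_v)^i\bigr)\le qP.
\]
Deleting $F$ multiplies each remaining $p_v$ by $c:=1/(1-p_F)$.
By concavity, $1-(1-cp_v)^i\le c(1-(1-p_v)^i)$, so $\E_F[Y]\le c^2\,\E[Y]$.
Since $\E[p_F]\le a$, we have $p_F\le10a\le1/2$ with probability at least $0.9$.
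In that case $c^2\le1+6p_F\le1+60a$, and
\[
\E[Z]-\E_F[Z]=\alpha(\E_F[Y]-\E[Y])\le60a\alpha qP\le60J.
\]
This proves~\eqref{eq:goal} and completes the proof of Lemma~\ref{lem:delete}.

\section{Analysis of Algorithm~\ref{alg:cover}}\label{app:cover}
We prove Theorem~\ref{thm:cover}.
The query bound follows from $|\mathcal M|\le\nu$ and $|C|\le2\nu$.
Let $h$ and $r$ be the numbers of edges with two endpoints and with no endpoint in $C$.
Then $D(C)=m+h-r$.

\subparagraph*{Uncovered edges.}
Apply Lemma~\ref{lem:mart} with $\theta=1/2$ to the indicators of insertions into $\mathcal M$.
The conditional probability of an insertion is the current fraction of uncovered edges, which never increases.
On the good event, at the stopping time,
\[
tr/m\le A_t\le2|\mathcal M|+4\ell\le\eps t/4.
\]
Hence $r\le\eps m/4$.

\subparagraph*{Edges inside the cover.}
Condition on $C$ and put $c:=|C|$.
Apply Lemma~\ref{lem:mart} to the increments of $K_t$, with $\theta:=\sqrt\ell/(c+2\sqrt\ell)\le1/2$.
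Here $A_q=\sum_{t<q}(h-K_t)/m=q(h-\bar K)/m$.
On the good event, using $A_q\le K_q+|K_q-A_q|$ and $K_q\le c^2/2$,
\[
|K_q-A_q|\le2\theta K_q+2\ell/\theta\le3c\sqrt\ell+4\ell\le\eps q/4.
\]
Therefore
\[
\frac{D(C)-\bar K}m=1+\frac{A_q}q-\frac rm
\]
is within $\eps/2$ of $1+K_q/q\ge1$.
The output thus has relative error at most $\eps/2$.
The two good events hold with probability at least $1-4e^{-\ell}\ge1-\delta$.

\section{Analysis of Switching Families}\label{app:switch}
We prove Lemma~\ref{lem:switch}.
Here and in Appendix~\ref{app:tagged} we use that the Kullback--Leibler divergence of a Bernoulli variable of mean $x$ from one of mean $y$ is at most $(x-y)^2/(y(1-y))$.

\subparagraph*{Reduction to reading bits.}
Let $\Delta:=\lceil3\eps\bar M/|b|\rceil\le N/16$.
Under $\mathsf H_0$ and $\mathsf H_1$, let $z$ be uniform among the strings with $\lfloor N/2\rfloor$ and $\lfloor N/2\rfloor+\Delta$ ones, respectively.
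The two moments differ by at least $3\eps\bar M$, so the inputs are separated.

To simulate an edge sample, draw uniform candidates until one is present.
Whenever the candidate has an owner, read that bit.
The result is a uniform edge of $G_z$ whose endpoint degrees are known.
For every $z$, one simulated sample makes at most $gN/m_0$ reads in expectation.
So an estimator of worst case cost $t$ yields a procedure whose expected number $t'$ of distinct bits read under $\mathsf H_0$ is at most $tgN/m_0$.

\subparagraph*{Indistinguishability.}
If $t'\ge N/40$, then $t\ge m_0/(40g)$ and we are done.
Otherwise let $q:=\lfloor10t'\rfloor\le N/4$.
Consider any history in which fewer than $q$ bits have been read.
Under $\mathsf H_1$, the next unread bit is $1$ with probability in $[3/16,13/16]$.
Under $\mathsf H_0$, this probability differs by at most $4\Delta/(3N)$.
By the chain rule, the divergence of the first $q$ reads is at most $12q\Delta^2/N^2$.

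As in~\eqref{eq:event}, these reads and the private coins determine an event of probability at least $0.8$ under $\mathsf H_0$ and at most $\delta$ under $\mathsf H_1$.
The divergence is thus at least $0.8L-\ln2\ge0.4L$.
It follows that $t'\ge LN^2/(300\Delta^2)$, and in all cases
\[
t=\Omega\!\left(\frac{m_0}g\min\left\{1,\frac{LN}{\Delta^2}\right\}\right).
\]
If $\Delta=1$, the minimum equals $1$. Otherwise $\Delta\le6\eps\bar M/|b|$. Both cases give the lemma.

\section{Analysis of Tagged Centers}\label{app:tagged}
We prove part 2 of Theorem~\ref{thm:graphs}, using the graphs of Section~\ref{sec:tagged}.
The notation $o(1)$ refers to $N\to\infty$ with $s$ and $\eps$ fixed.
Uniformly in $\tau$, the moment $M_s(G_{j,\tau})$ is $(2+o(1))jN$ for $s=1$ and $(1+o(1))jN^s$ for $s>1$.
For large $N$, the moments for $j=k'$ are therefore at least $1+3\eps$ times those for $j=k$.

\subparagraph*{Every estimator is slow for some tags.}
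By median amplification, assume that $\mathcal A$ fails with probability at most $1/10$.
Suppose that its cost is at most $ck$ on every $G_{k,\tau}$, for a small constant $c$.
Let $q:=\lfloor10ck\rfloor\le k/2$, and choose $\tau$ uniformly for each $j\in\{k,k'\}$.

With probability $1-o(1)$, the first $q$ samples contain no leaf and no repeated connector.
Up to $o(1)$ in total variation, the algorithm thus sees $q$ independent uniform centers and their tags.
For both values of $j$, a new center has a uniformly random unused tag in $[k']$, and a repeated center is uniform among those already seen.
The only difference is the probability of a repeat, which is $i/k$ or $i/k'$ after $i$ distinct centers.
Since $k'/k\le1+5\eps$ and $i\le k/2$, each step contributes divergence at most $25\eps^2$.
The total is at most $25\eps^2q\le500c$.

Consider the event that $\mathcal A$ halts within $q$ samples with output at most $(1+\eps)\max_\tau M_s(G_{k,\tau})$.
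It has probability at least $0.8$ for $j=k$ and at most $0.1$ for $j=k'$.
For small $c$ and large $N$, this contradicts Pinsker's inequality.
Hence $\mathcal A$ has cost $\Omega(k)=\Omega(\eps^{-2})$ on some $G:=G_{k,\tau}$.

\subparagraph*{The competing estimator.}
In an arbitrary input graph, call a vertex \emph{named} if its degree is one of the $k$ numbers $N+\tau(i)$.
Call an edge \emph{regular} if it joins a named vertex to a vertex of degree $k$.
Let $\eta:=\eps^{2-1/s}/100\le\eps/100$. The estimator $\mathcal B$ performs two checks.
\begin{enumerate}
\item It draws $\lceil2/\eta\rceil$ edges and checks that all are regular.
\item It draws eight independent batches of weighted samples, each of Poisson size with mean $t:=21\sqrt{k/\eps}$. It checks that no two distinct named vertices among them have the same degree.
\end{enumerate}
If both checks pass, it returns $M_s(G)$.
Otherwise it runs the estimator of Theorem~\ref{thm:upper} with failure probability $1/6$.

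On $G$, the checks pass with probability $1-o(1)$.
The fallback has cost $O(Q_s(k,\eps,1/6))$, which does not depend on $N$.
For large $N$, the cost of $\mathcal B$ on $G$ is therefore
\[
O(1/\eta+\sqrt{k/\eps})=O(\eps^{-2+1/s}+\eps^{-3/2})=O(\eps^{-2+1/\bar s}).
\]

\subparagraph*{Correctness on all graphs.}
Let $G'$ be any graph with $m'>0$ edges.
It suffices to show that either $M_s(G)$ is a $(1\pm\eps)$-estimate of $M_s(G')$, or the checks pass with probability at most $1/6$.
If more than $\eta m'$ edges are irregular, the first check passes with probability at most $e^{-2}<1/6$.
So assume that at most $\eta m'$ edges are irregular, and let $j$ be the number of named vertices.

The named vertices have total degree between $(1-\eta)m'$ and $(1+\eta)m'$, and each has degree in $[N,N+k']$.
For large $N$, uniformly in $G'$, this gives
\begin{equation}\label{eq:mprime}
(1-2\eta)jN\le m'\le(1+2\eta)jN.
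\end{equation}
The vertices of degree $k$ have at least $(1-\eta)m'$ incidences with regular edges and at most $2\eta m'$ with irregular ones.
Hence one of them has at least $(1-2\eta)k$ named neighbors, and $j\ge(1-2\eta)k$.

Suppose first that $j\le(1+\eps/4)k$.
For $s=1$, \eqref{eq:mprime} shows that $M_1(G)$ is a $(1\pm\eps)$-estimate of $2m'$.
For $s>1$, the named vertices contribute $(1+o(1))jN^s$ to $M_s(G')$.
The vertices of degree $k$ contribute at most $2m'k^{s-1}=o(N^s)$.
The remaining vertices have total degree at most $2\eta m'\le4\eta kN$.
Since $k\le2\eps^{-2}$, they contribute at most $(4\eta kN)^s\le0.08\,\eps^{-1}N^s\le0.08\,\eps kN^s$.
Again $M_s(G)$ is a $(1\pm\eps)$-estimate.

Suppose instead that $j>(1+\eps/4)k$, and let $j_d$ count the named vertices of degree $d$.
By Cauchy--Schwarz,
\[
\sum_{d:\,j_d\ge2}j_d^2\ge\sum_dj_d(j_d-1)\ge\frac{j^2}k-j\ge\frac{\eps j^2}{5k}.
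\]
Split each class with $j_d\ge2$ into two parts of size at least $j_d/3$.
By~\eqref{eq:mprime}, a weighted sample hits a given named vertex with probability at least $1/(3j)$.
One Poisson batch hits both parts of class $d$ with probability at least $\frac14\min\{1,(tj_d/(9j))^2\}$, independently across classes.
These probabilities sum to at least $\frac14\min\{1,t^2\eps/(405k)\}=\frac14$.
The second check therefore passes with probability at most $(e^{-1/4})^8<1/6$.

In every case $\mathcal B$ errs with probability at most $1/6+1/6$, which completes the proof of Theorem~\ref{thm:graphs}.

\end{document}
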